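\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{cite}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\as}{as}

\title{\textbf{An upper bound theorem for random polytopes with general densities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the convex hull of $n$ independent random points with bounded densities in a convex body of $\R^d$ has $O(n^{(d-1)/(d+1)})$ faces of all dimensions, in expectation and with a stretched exponential tail. The densities need not be regular or bounded from below. In this generality, this optimal rate was known only for the vertices. We then show that the expected number of faces is $O(n)$ as soon as a single projection onto $\R^{d-1}$ has a bounded, compactly supported density, whatever the last coordinate. In particular, the Delaunay triangulation of a sample from any such density, or from any log-concave density, has linear expected size. Finally, we determine in every dimension the order of the smoothed complexity of convex hulls under Gaussian noise of size $\sigma\geq n^{-\theta}$, $\theta<2/(d-1)$.
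\end{abstract}

\section{Introduction}

By McMullen's upper bound theorem \cite{McMullen70}, the largest possible number of faces of the convex hull of $n$ points in $\R^d$ is of order $n^{\lfloor d/2\rfloor}$. Since the work of R\'enyi and Sulanke \cite{RenyiSulanke63}, random points have been found to do much better, one family of distributions at a time. For uniform points in a convex body, B\'ar\'any \cite{Barany89} showed that the expected number of $k$-faces has the same order for all $k$. This order is given by the wet part of B\'ar\'any and Larman \cite{BaranyLarman88}, and it is at most $n^{(d-1)/(d+1)}$. Pafis \cite{Pafis26} recently extended this result to log-concave distributions. Exact asymptotics were obtained by Reitzner \cite{Reitzner05} for all $k$ in smooth bodies, and by Sch\"utt \cite{Schutt94} and B\"or\"oczky, Fodor and Hug \cite{BFH10} for $k=0$ in arbitrary bodies. All these results use some regularity of the distribution. Brunel \cite{Brunel17} showed that for the number $R_n$ of vertices, none is needed: For i.i.d. points in the unit ball whose density is at most $M$, and all integers $q\geq1$,
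\begin{equation}\label{Brunel}
\E[R_n^q]\leq C_{d,q}(M+1)^q\, n^{\frac{q(d-1)}{d+1}}.
\end{equation}
His proof uses an extension of Efron's identity, which is specific to vertices. When $d\geq 4$, the other faces can be far more numerous, also for random polytopes \cite{Pafis26}. Combining \eqref{Brunel} with McMullen's theorem only bounds their expected number by $O(n^{\lfloor d/2\rfloor(d-1)/(d+1)})$.

The same difficulty appears in two problems of computational geometry. The first concerns the Delaunay triangulation, which is the projection of a part of a convex hull in $\R^{d+1}$. Its expected size is linear for uniform points in a ball, by a theorem of Dwyer \cite{Dwyer91}, and in a cube \cite{BDMS05,HarPeledHarb22}. Linearity has long been expected for all reasonable densities. The second concerns smoothed complexity, in the sense of Spielman and Teng \cite{SpielmanTeng04}: An adversary places $n$ points in the unit ball, noise of size $\sigma$ is added, and one counts the faces of the convex hull. For Gaussian noise, Damerow and Sohler \cite{DamerowSohler04} bounded the expected number of vertices by $O((1+\sigma^{-d})(\ln n)^{3d/2})$. In the plane, Huiberts, Lee and Zhang \cite{HLZ25} obtained an upper bound that nearly matches the lower bound of Devillers, Glisse, Goaoc and Thomasse \cite{DGGT16}. For noise that is uniform in a ball of radius $\sigma$, the bound
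\begin{equation}\label{DGGT}
O\left(n^{\frac{2(d-1)}{d+1}}(1+1/\sigma)^{d-1}\right)
\end{equation}
is proven in \cite{DGGT16}, and the case of random centers on a sphere is analyzed in \cite{CalkaYukich21}.

In this paper, we prove that Brunel's rate holds for the total number of faces, for independent points that need not be identically distributed (Theorem \ref{ThmMain}). We prove a linear bound when only $d-1$ coordinates have a bounded density (Theorem \ref{ThmProj}). It covers Delaunay triangulations, power diagrams with arbitrary weights, and polytopes inscribed in arbitrary convex bodies. We extend Reitzner's formula to all convex bodies (Theorem \ref{ThmAffine}). Finally, we show that the Gaussian smoothed complexity is of order $(\ln n+\sqrt{\ln n}/\sigma)^{(d-1)/2}$ whenever this quantity is at most $n^{1-\varepsilon}$ (Theorem \ref{ThmGauss}), and we replace \eqref{DGGT} with its square root (Theorem \ref{ThmBall}).

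Our proofs use no cap coverings. Instead, we show that few facets have small volume, while geometry limits the number of large ones. This scheme has predecessors in Andrews' theorem on lattice polytopes \cite{Andrews63} and in the bounds on the number of edges of a perturbed polygon in terms of its perimeter \cite{KelnerSpielman06,DadushHuiberts18,HLZ25}. The observation that a point forms a flat simplex with given neighbors only if it falls in a small region is used in mesh generation \cite{Slivers00}.

\section{Notation and statement of the problem}\label{Sec:Not}

Let $d\geq2$, $n\geq d+1$ and
$$\gamma=\frac{d-1}{d+1}.$$
We write $B_m$ and $\Sph^{m-1}$ for the unit ball and sphere of $\R^m$, $\|\cdot\|$ for the Euclidean norm, $|\cdot|$ for the volume in the relevant dimension, and $\beta_m=|B_m|$. Integrals over spheres are taken with respect to surface measure. Unless stated otherwise, $C$ and $c$ are positive constants that depend on the dimension only and may change from line to line.

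Let $X_1,\ldots,X_n$ be independent random points in $\R^d$, with \textit{mean measure} $\mu=\sum_i\PP[X_i\in\cdot\,]$ and convex hull $\hat K_n$. Let $T_{n,k}$ be the number of $k$-faces of $\hat K_n$. Our goal is to bound $T_n=T_{n,0}+\cdots+T_{n,d-1}$.

It is convenient to work with cones. Let $\xi\subseteq\R^m$ be a finite set in general position, i.e., any $m$ or fewer of its elements are linearly independent. A vector $u\in\Sph^{m-1}$ \textit{supports} $G\subseteq\xi$ if $\langle u,\cdot\rangle$ vanishes on $G$ and is nonpositive on $\xi$. A \textit{facet} of $\xi$ is a pair $(F,u)$ such that $\#F=m-1$ and $u$ supports $F$. A \textit{ridge} is a subset with $m-2$ elements that is supported by some $u$. The number $N(\xi)$ of facets is invariant under linear isomorphisms and under multiplication of each point by a positive scalar. By projecting along the span of a ridge $G$ onto a plane, one sees that $G$ lies in exactly two facets, unless $G=\xi$. Hence,
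\begin{equation}\label{Ridges}
\#\{\mbox{ridges of }\xi\}\leq 1+\frac{m-1}{2}N(\xi).
\end{equation}
If $\xi=\{(X_i,1):i\leq n\}$ is in general position, then $\hat K_n$ is simplicial, it has $N(\xi)$ facets, and $T_n\leq 2^dN(\xi)$.

A measure on $\R^m\setminus\{0\}$ is \textit{$\Lambda$-spread} if its image under $x\mapsto x/\|x\|$ is at most $\Lambda$ times the uniform probability measure on $\Sph^{m-1}$. This property passes to smaller measures and to orthogonal projections onto nonzero subspaces. A measure on $\R^k$ is \textit{$\Lambda$-bounded} if, for some invertible affine map $A$, its image under $x\mapsto(Ax,1)$ is $\Lambda$-spread. Equivalently, its image under $A$ has a density bounded by $\Lambda|\Sph^k|^{-1}(1+\|x\|^2)^{-(k+1)/2}$. For a mean measure, either property forces $\Lambda\geq n$. There are two main examples.

\vspace{2mm}
\textit{Bounded densities:} If all the $X_i$ have densities bounded by $M$ and supported in a convex body $K$, then $\mu$ is $CnM|K|$-bounded. Indeed, John's theorem provides $A$ with $d^{-1}B_d\subseteq AK\subseteq B_d$.

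\vspace{2mm}
\textit{Log-concave densities:} If the $X_i$ have a common log-concave density, then $\mu$ is $Cn$-bounded, since isotropic log-concave densities are at most $Ce^{-c\|x\|}$.

\vspace{2mm}
We use two classical tools. The first is the Mecke formula \cite[Chapter 4]{LastPenrose18}: For a Poisson process $\eta$ with a finite nonatomic intensity measure $\nu$, and $g\geq0$,
$$\E\sum_{Z\subseteq\eta,\ \#Z=k}g(Z,\eta\setminus Z)=\frac1{k!}\int\E[g(Z,\eta)]\diff\nu^k(Z).$$
The second is the pair of Blaschke--Petkantschin formulas \cite[Section 7.2]{SchneiderWeil08}:
\begin{align}
\int_{(\R^m)^{m-1}}\sum_u g(x,u)\diff x&=\int_{\Sph^{m-1}}\int_{(u^\perp)^{m-1}}g(x,u)\nabla(x)\diff x\diff u,\label{BPlin}\\
\int_{(\R^d)^{d}}\sum_u g(x,u)\diff x&=(d-1)!\int_{\Sph^{d-1}}\int_\R\int_{H(u,t)^{d}}g(x,u)\Delta(x)\diff x\diff t\diff u.\label{BPaff}
\end{align}
The sums run over the two unit normals of the linear (resp. affine) hull of the tuple $x$, $\nabla(x)$ is the volume of the parallelepiped spanned by $x$, $\Delta(x)$ is the $(d-1)$-volume of $\conv x$, and $H(u,t)=\{\langle u,\cdot\rangle=t\}$.

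Section \ref{Sec:Main} contains the deviation inequality for $T_n$, and Section \ref{Sec:Proj} the linear bound. In Section \ref{Sec:Affine}, we study the role of the shape of the support. Section \ref{Sec:Smooth} deals with smoothed complexity. The lemmas are proven in the appendix.

\section{Deviation inequality for the number of faces of random polytopes}\label{Sec:Main}

\begin{theorem}\label{ThmMain}
There is a constant $C_1$, depending on $d$ only, such that if $\mu$ is $\Lambda$-bounded, then
$$\PP\left[T_n>C_1\left(\Lambda^{\frac{d-1}{d+1}}+x^{\frac{d(d-1)}2}\right)\right]\leq e^{-x},\quad\forall x\geq0.$$
\end{theorem}

\begin{proof}
We need three lemmas, which will serve again later. The first one says that a basis with small determinant has a vector in a small box determined by the other vectors. For a set $G$ of $k-1$ linearly independent vectors in $\R^k$ and $\delta>0$, let $Q_\delta(G)$ be the set of all $v\in\R^k$ such that $|\det(G,v)|\leq\delta$ and such that the orthogonal projection of $v$ onto $\lin G$ has all its coordinates in $[-1,1]$, in the basis $G$.

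\begin{lemma}\label{LemBox}
Let $k\geq1$. Then $|Q_\delta(G)|=2^k\delta$, and every basis $F$ of $\R^k$ with $|\det F|\leq\delta$ contains a vector $v$ such that $v\in Q_\delta(F\setminus\{v\})$. Consequently, if $\rho:\R^k\to[0,L]$ has integral $a<\infty$, then
\begin{equation}\label{DetLower}
\int_{(\R^k)^k}\det(v_1,\ldots,v_k)^2\prod_{i=1}^k\rho(v_i)\diff v\geq c\,\frac{a^{k+2}}{L^2}.
\end{equation}
\end{lemma}

The second lemma compares independent points with a Poisson process.

\begin{lemma}\label{LemPoisson}
Let $\xi$ be a set of $n$ independent points with a nonatomic mean measure $\nu$, and let $\eta$ be a Poisson process with intensity $\nu$. Let a number $g(Z)\geq0$ and a set $A(Z)$ depend measurably on a $k$-element set $Z$, and let
$$S(\xi)=\sum_{Z\subseteq\xi,\ \#Z=k}g(Z)\,\one\{(\xi\setminus Z)\cap A(Z)=\emptyset\}.$$
Then $\E[S(\xi)]\leq e^k\,\E[S(\eta)]$.
\end{lemma}

The third lemma reduces all moments to first moments.

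\begin{lemma}\label{LemMoments}
Let $m\geq3$ and let $\xi$ be a set of $n$ independent points in $\R^m$ whose mean measure $\nu$ vanishes on linear hyperplanes. Assume that for $0\leq j\leq m-3$, for $\nu^j$-almost every $j$-tuple $J$ and for every measure $\nu'\leq\nu$, the image in $\R^m/\lin J$ of a Poisson process with intensity $\nu'$ has at most $b_j$ facets in expectation. Set $b_{m-2}=2$. Then, for all integers $q\geq1$,
$$\E[N(\xi)^q]^{1/q}\leq C\sum_{j=0}^{m-2}q^jb_j.$$
\end{lemma}

The main step is the following claim: If $m\geq3$ and $\eta$ is a Poisson process in $\R^m$ with a $\Lambda$-spread intensity, then
\begin{equation}\label{ConeBound}
\E[N(\eta)]\leq C\Lambda^{1-2/m}.
\end{equation}
To prove it, rescale the points so that their norms become independent and uniform in $[1/2,1]$. This does not change $N(\eta)$. We may thus assume that the intensity has a density $\rho\leq C\Lambda$, supported in $\{1/2\leq\|x\|\leq1\}$. For $u\in\Sph^{m-1}$, let
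$$a(u)=\int_{u^\perp}\rho,\qquad w(u)=\exp\Big(-\int_{\langle u,x\rangle>0}\rho(x)\diff x\Big).$$
By the Mecke formula and \eqref{BPlin}, for $b\in\{-1,1\}$,
\begin{equation}\label{FacetSum}
\E\sum_{(F,u)}\nabla(F)^b=\frac1{(m-1)!}\int_{\Sph^{m-1}}w(u)\int_{(u^\perp)^{m-1}}\nabla(x)^{b+1}\prod_i\rho(x_i)\diff x\diff u,
\end{equation}
where the sum is over the facets of $\eta$. For $b=-1$, the inner integral is simply $a(u)^{m-1}$. We bound $\int wa^{m-1}$ by interpolating between $\int wa^{m+1}$ and $\int wa$.

If $(F,u)$ is a facet of $\eta$, then $\conv(F\cup\{0\})$ is the face of $\conv(\eta\cup\{0\})\subseteq B_m$ with outer normal $u$. Since the surface area of convex sets is monotone,
\begin{equation}\label{Area}
\sum_{(F,u)}\nabla(F)\leq(m-1)!\,|\Sph^{m-1}|.
\end{equation}
Hence, \eqref{FacetSum} with $b=1$, and \eqref{DetLower} applied in $u^\perp$, give
\begin{equation}\label{High}
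\int_{\Sph^{m-1}}wa^{m+1}\leq C\Lambda^2.
\end{equation}

Next, let $P=\{y\in B_m:\langle y,x\rangle\leq0,\ \forall x\in\eta\}$, so that $w(u)=\PP[u\in P]$. For $x\in\eta$, the set $P\cap x^\perp$ is the face of $P$ with outer normal $x/\|x\|$. The $(m-1)$-volumes of these faces therefore add up to at most $|\Sph^{m-1}|$. Exchanging the integrals and using the Mecke formula, we get
\begin{align}
\int_{\Sph^{m-1}}wa&=\int_{\R^m}\frac{\rho(x)}{\|x\|}\int_{\Sph^{m-1}\cap x^\perp}w(u)\diff u\diff x\nonumber\\
&\leq2(m-1)\,\E\sum_{x\in\eta}|P\cap x^\perp|\leq C.\label{Low}
\end{align}
By H\"older's inequality, \eqref{High} and \eqref{Low},
$$\E\sum_{(F,u)}\frac1{\nabla(F)}\leq\int wa^{m-1}\leq\Big(\int wa\Big)^{\frac2m}\Big(\int wa^{m+1}\Big)^{1-\frac2m}\leq C\Lambda^{2-4/m}.$$
Since $N(\eta)^2\leq\sum\nabla(F)\cdot\sum\nabla(F)^{-1}$, this and \eqref{Area} prove \eqref{ConeBound}.

Now let $m=d+1$. After an affine change of coordinates, the mean measure of $\xi=\{(X_i,1):i\leq n\}$ is $\Lambda$-spread. Identify $\R^m/\lin J$ with $J^\perp$. By \eqref{ConeBound} in dimension $m-j$, Lemma \ref{LemMoments} applies with $b_j=C\Lambda^{1-2/(m-j)}$. For $1\leq j\leq m-2$, the weighted arithmetic-geometric mean inequality gives
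$$q^j\Lambda^{1-\frac2{m-j}}\leq\Lambda^{1-\frac2m}+q^{\frac{(m-2)(m-j)}2}\leq\Lambda^\gamma+q^{\frac{d(d-1)}2}.$$
Therefore, for all integers $q\geq1$,
\begin{equation}\label{MainMoments}
\E[T_n^q]^{1/q}\leq C\left(\Lambda^\gamma+q^{\frac{d(d-1)}2}\right).
\end{equation}
For $x>0$, the theorem follows from Markov's inequality with $q=\lceil x\rceil$.
\end{proof}

Inequality \eqref{MainMoments} and the first example of Section \ref{Sec:Not} extend \eqref{Brunel} to all faces.

\begin{corollary}\label{CorMain}
Let $X_1,\ldots,X_n$ have densities bounded by $M$ and supported in a convex body $K$. For all $q>0$, there is a constant $A_q$, depending on $d$ and $q$ only, such that
$$\E[T_n^q]\leq A_q\,(nM|K|)^{\frac{q(d-1)}{d+1}}.$$
\end{corollary}

The rate is attained, for the faces of each dimension, by uniform points in a ball \cite{Barany89}.

\section{Moment inequalities for random polytopes with a bounded projection}\label{Sec:Proj}

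In this section, the points need not have densities. We only make an assumption on a parallel or a central projection. The remaining coordinate of $X_i$ may be any measurable function of the other ones, possibly randomized and depending on $i$.

\begin{theorem}\label{ThmProj}
Assume that one of the following conditions holds:
\begin{enumerate}[(i)]
\item The image of $\mu$ under some linear map onto $\R^{d-1}$ is $\Lambda$-bounded;
\item The measure $\mu$ is $\Lambda$-spread.
\end{enumerate}
Then $\E[T_n^q]^{1/q}\leq C_2\,q^{d-1}\Lambda$ for all integers $q\geq1$, where $C_2$ depends on $d$ only.
\end{theorem}

\begin{proof}
Let $k\geq2$ and let $\pi:\R^k\times\R\to\R^k$ be the first projection. Let $\eta$ be a Poisson process in $\R^k\times\R$ whose intensity $\nu$ vanishes on linear hyperplanes and has a $\Lambda$-spread image under $\pi$, with $\Lambda\geq1$. We claim that
\begin{equation}\label{LinearBound}
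\E[N(\eta)]\leq C\Lambda.
\end{equation}
Rescale each point $x$ so that the norms $\|\pi x\|$ become independent, with density $kr^{k-1}$ on $[0,1]$. The image of $\nu$ under $\pi$ is now supported in $B_k$, with density at most $\Lambda/\beta_k$. Almost surely, $\pi F$ is a basis of $\R^k$ for every facet $(F,u)$. Let $\delta=\beta_k/(k2^k\Lambda)$, and call the facet \textit{thin} if $|\det\pi F|\leq\delta$.

The last coordinate of $u$ is nonzero. According to its sign, the facet lies on the upper or on the lower boundary of the convex cone spanned by $\eta$, and $\pi$ is injective on each of these boundaries. Hence, the simplices $\conv(\pi F\cup\{0\})$ cover almost every point of $B_k$ at most twice. It follows that at most $2\,k!\,\beta_k/\delta$ facets are not thin.

If $(F,u)$ is thin, Lemma \ref{LemBox} allows us to write $F=G\cup\{x\}$ with $\pi x\in Q_\delta(\pi G)$. The key observation is that $G$ is a ridge of $\eta\setminus\{x\}$. By the Mecke formula, the expected number of such sets $F$ is at most
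\begin{align*}
\E\sum_{x\in\eta}\ \sum_{G\text{ ridge of }\eta\setminus\{x\}}\one\{\pi x\in Q_\delta(\pi G)\}
&=\E\sum_{G\text{ ridge of }\eta}\nu\left(\pi^{-1}Q_\delta(\pi G)\right)\\
&\leq\frac{2^k\delta\Lambda}{\beta_k}\left(1+\frac k2\E[N(\eta)]\right)=\frac1k+\frac12\E[N(\eta)],
\end{align*}
where we used \eqref{Ridges} with $m=k+1$. A set $F$ has two supporting vectors only if $F=\eta$. Altogether,
$$\E[N(\eta)]\leq\frac{2\,k!\,\beta_k}\delta+2+\frac12\E[N(\eta)].$$
The left hand side is finite because $N(\eta)\leq2(\#\eta)^k$, so \eqref{LinearBound} follows.

We return to the sample. In case (i), choose affine coordinates such that $X_i=(X_i',W_i)$ and the vectors $V_i=(X_i',1)$ have a $\Lambda$-spread mean measure. In case (ii), let $V_i=X_i$ and $W_i=1$. Let $U_1,\ldots,U_n$ be uniform in $[0,1]$, independent of each other and of the sample. For $\varepsilon>0$, set
$$\xi_\varepsilon=\{(V_i,W_i+\varepsilon U_i):i\leq n\}\subseteq\R^d\times\R.$$
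The mean measure of $\xi_\varepsilon$ vanishes on linear hyperplanes. Let $j\leq d-2$. For almost every $j$-tuple $J$, the vectors of $\pi J$ are linearly independent. Let $p$ be the orthogonal projection of $\R^d$ onto $(\pi J)^\perp$, and let $\ell$ be a linear form such that $\ell(v)=w$ for all $(v,w)\in J$. The map $(v,w)\mapsto(pv,w-\ell(v))$ identifies the quotient by $\lin J$ with $(\pi J)^\perp\times\R$, and it preserves the assumptions of \eqref{LinearBound}. Lemma \ref{LemMoments}, with $b_j=C\Lambda$, yields $\E[N(\xi_\varepsilon)^q]^{1/q}\leq Cq^{d-1}\Lambda$.

The cone spanned by $\xi_\varepsilon$ is the cone over a simplicial polytope. This polytope is the convex hull of the points $(X_i',W_i+\varepsilon U_i)$ in case (i), and of the points $X_i/(1+\varepsilon U_i)$ in case (ii). It converges to $\hat K_n$ as $\varepsilon\to0$. The number of faces of each dimension of a polytope is lower semicontinuous for the Hausdorff distance \cite{EGK64}. Hence $T_n\leq2^d\liminf_{\varepsilon\to0}N(\xi_\varepsilon)$, and Fatou's lemma ends the proof.
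\end{proof}

Our first consequence extends Dwyer's theorem, including its asymptotic constant. Let $\tau_d$ be the mean number of $d$-simplices per unit volume in the Delaunay triangulation of a unit rate Poisson process in $\R^d$. For instance, $\tau_3=24\pi^2/35$.

\begin{corollary}\label{CorDelaunay}
If $\mu$ is $\Lambda$-bounded, then the Delaunay triangulation of $X_1,\ldots,X_n$ has at most $C\Lambda$ faces in expectation. The same holds for the power diagram with any real weights $w_i$ such that the pairs $(X_i,w_i)$ are independent.

If the $X_i$ have a common bounded density $f$, which is almost everywhere positive on a convex body $K$ and zero outside, then the expected number of Delaunay $d$-simplices is $(\tau_d+o(1))n$.
\end{corollary}

\begin{proof}
The faces in question correspond to the lower faces of the convex hull of the points $(X_i,\|X_i\|^2-w_i)$, with $w_i=0$ for the Delaunay triangulation. So the first part is Theorem \ref{ThmProj} in $\R^{d+1}$.

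For the second part, let $\delta>0$ and consider a Delaunay simplex of volume at most $\delta/n$. Take its lexicographically first vertex as the origin. By Lemma \ref{LemBox}, some other vertex $X_i$ lies in a box of volume $2^dd!\,\delta/n$ that is determined by the remaining $d$ vertices. These form a Delaunay face of the sample without $X_i$. By the first part, the expected number of such simplices is $O(\delta n)$, uniformly in $\delta$.

Let $v_n(y)$ be the volume of the Delaunay simplex containing $y$, with $v_n(y)=\infty$ if $y\notin\hat K_n$. The expected number of the other simplices, divided by $n$, is
\begin{equation}\label{LargeSimplices}
\int_K\E\left[\frac{\one\{nv_n(y)>\delta\}}{nv_n(y)}\right]\diff y.
\end{equation}
At a Lebesgue point $y$ with $f(y)>0$, the process $\{(nf(y))^{1/d}(X_i-y)\}$ converges in total variation, on every ball, to a unit rate Poisson process. A Delaunay simplex is certified by the emptiness of its circumscribed ball. Hence, $nf(y)v_n(y)$ converges in total variation to the volume $V$ of the Poisson--Delaunay simplex that contains the origin. By bounded convergence, \eqref{LargeSimplices} tends to $\int_Kf(y)\E[V^{-1}\one\{V>\delta f(y)\}]\diff y$. As $\delta\to0$, this increases to $\E[1/V]=\tau_d$.
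\end{proof}

In particular, the expected size is at most $Cn$ for uniform points in any convex body, and for any log-concave density. Our second consequence was known for the sphere \cite{BMT85}.

\begin{corollary}
Let $K$ be any convex body. Let the $X_i$ lie on $\partial K$, with densities at most $M$ with respect to the normalized surface measure. Then $\E[T_n]\leq CMn$.
\end{corollary}

\begin{proof}
Choose the origin so that $E\subseteq K\subseteq dE$ for a centered ellipsoid $E$, and let $r$ be the smallest semi-axis of $E$. The outer unit normal $u(x)$ at $x\in\partial K$ satisfies $\langle x,u(x)\rangle\geq r$. Moreover, $|K|\leq dr|\partial K|$, since $K$ has width at most $2dr$ in some direction. So the normalized surface measure is at most $d^2$ times the cone measure $\langle x,u(x)\rangle\diff x/(d|K|)$. The latter is the law of the radial projection onto $\partial K$ of a uniform point in $K$. A linear map that sends $E$ to $B_d$ makes it $d^d$-spread, and Theorem \ref{ThmProj} (ii) applies.
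\end{proof}

\begin{remark}
Theorem \ref{ThmProj} fails for projections onto $\R^{d-2}$, when $d\geq4$. Take half of the points of the form $(Y_i,0,0)$, with $Y_i$ uniform in $B_{d-2}$. Take the other ones of the form $(Y_j,t_j,t_j^2)$, with $Y_j$ uniform in $\frac12B_{d-2}$ and $t_j=100^j$. Outside an event of exponentially small probability, each facet of the hull of the first half, in $\R^{d-2}$, has an equation $\langle u,y\rangle=1$ with $\|u\|\leq3/2$. For each $j$ in the second half, the linear form
$$(y,s,s')\mapsto\langle u,y\rangle+(1-\langle u,Y_j\rangle)\left(2s/t_j-s'/t_j^2\right)$$
is at most $1$ on the sample, with equality exactly at the vertices of that facet and at the $j$-th point. Hence $\E[T_n]\geq cn^{1+(d-3)/(d-1)}$.
\end{remark}

\section{Asymptotics in arbitrary convex bodies}\label{Sec:Affine}

We now run the argument of Section \ref{Sec:Main} separately in each direction. Assume that $\mu$ has a density $\rho$, and let
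$$a_u(t)=\int_{H(u,t)}\rho,\qquad\bar\mu_u(t)=\int_t^\infty a_u(s)\diff s.$$
The measure $e^{-\bar\mu_u(t)}a_u(t)\diff t$ has mass at most one. For $b\in\{-1,0,1\}$, let
$$g_b(u)=\frac1d\int_\R e^{-\bar\mu_u(t)}\int_{H(u,t)^d}\Delta(x)^{b+1}\prod_i\rho(x_i)\diff x\diff t.$$
If $\eta$ is a Poisson process with intensity $\mu$ and $\psi\geq0$, the Mecke formula and \eqref{BPaff} give
\begin{equation}\label{Directional}
\E\sum_{(F,u)}\Delta(F)^b\psi(u)=\int_{\Sph^{d-1}}\psi\, g_b.
\end{equation}
The sum is over the facets of $\conv\eta$ and their outer normals, both normals being counted if $\#\eta=d$.

The support function $h_K$ of a convex body $K$ has a second order expansion at almost every $u\in\Sph^{d-1}$, by Alexandrov's theorem. For such $u$, let $x_K(u)$ be the unique point of $K$ with outer normal $u$, and let $D_K(u)$ be the determinant of the Hessian of $h_K$ on $u^\perp$. Let $S_K$ be the surface area measure of $K$. The affine surface area of $K$ satisfies \cite[Section 10.5]{Schneider14}
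\begin{equation}\label{Lutwak}
\as(K)=\int_{\Sph^{d-1}}D_K^{\frac d{d+1}}=\inf_\psi\Big(\int_{\Sph^{d-1}}\psi^{-d}\Big)^{\frac1{d+1}}\Big(\int\psi\diff S_K\Big)^{\frac d{d+1}},
\end{equation}
where $\psi$ ranges over the positive continuous functions on the sphere.

\begin{theorem}\label{ThmAffine}
Let the $X_i$ have a common, compactly supported density $f\leq M$, and let $K$ be the convex hull of the support of their law. Then
$$\limsup_{n\to\infty}n^{-\gamma}\,\E[T_n]\leq CM^\gamma\as(K).$$
If moreover $f$ is continuous and positive on $K$, then for $0\leq k\leq d-1$,
$$\lim_{n\to\infty}n^{-\gamma}\,\E[T_{n,k}]=c_{d,k}\int_{\Sph^{d-1}}f(x_K(u))^\gamma D_K(u)^{\frac d{d+1}}\diff u,$$
where $c_{d,k}>0$ depends on $d$ and $k$ only.
\end{theorem}

\begin{proof}
Here $\rho=nf$. Applying \eqref{DetLower} in $H(u,t)$, with the origin at $x_1$, we get
$$g_1(u)\geq\frac c{(nM)^2}\int_\R e^{-\bar\mu_u}a_u^{d+2},\qquad\mbox{while}\qquad g_{-1}(u)=\frac1d\int_\R e^{-\bar\mu_u}a_u^d.$$
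H\"older's inequality for the measure $e^{-\bar\mu_u}a_u\diff t$ gives $g_{-1}\leq C((nM)^2g_1)^\gamma$. Since $g_0^2\leq g_1g_{-1}$,
\begin{equation}\label{Pointwise}
n^{-\gamma}g_0\leq CM^\gamma g_1^{\frac d{d+1}}.
\end{equation}
By Lemma \ref{LemPoisson}, $\E[T_n]\leq C\int g_0$. Hence, for every positive continuous $\psi$,
$$n^{-\gamma}\,\E[T_n]\leq CM^\gamma\Big(\int\psi^{-d}\Big)^{\frac1{d+1}}\Big(\int\psi\,g_1\Big)^{\frac d{d+1}}.$$
By \eqref{Directional}, $\int\psi\,g_1=\E\int\psi\diff S_{\conv\eta}$. The polytope $\conv\eta$ lies in $K$ and converges to $K$ in probability, and the surface area measure is weakly continuous. So $\int\psi\,g_1\to\int\psi\diff S_K$, and \eqref{Lutwak} gives the first claim.

For the second claim, let each $k$-face of $\hat K_n$ split a unit weight equally among the facets that contain it. The weight of a facet is at most $2^d$, and the total weight is $T_{n,k}$. By \eqref{BPaff}, $\E[T_{n,k}]=\int_{\Sph^{d-1}}G_n$, where
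$$G_n(u)=\binom nd(d-1)!\int_\R\int_{H(u,t)^d}\Big(1-\frac{\bar\mu_u(t)}n\Big)^{n-d}\omega_n(x,u)\Delta(x)\prod_if(x_i)\diff x\diff t$$
and $\omega_n(x,u)$ is the expected weight of $\conv x$, given that the other $n-d$ points lie in $\{\langle u,\cdot\rangle\leq t\}$. We have $G_n\leq Cg_0$ and $\int g_1\leq|\partial K|$. By \eqref{Pointwise}, the functions $n^{-\gamma}G_n$ are bounded in $L^{(d+1)/d}(\Sph^{d-1})$, hence uniformly integrable. It is therefore enough to find their pointwise limit, which the next lemma does.

\begin{lemma}\label{LemLimit}
If $f$ is continuous and positive on $K$, then for almost every $u$, $n^{-\gamma}G_n(u)$ converges to $c_{d,k}\,f(x_K(u))^\gamma D_K(u)^{d/(d+1)}$.
\end{lemma}
\end{proof}

\begin{remark}
Brunel \cite{Brunel17} asked whether $\sup_f\E_f[R_n]=O(\E_K[R_n])$, where $f$ ranges over the densities on $K$ bounded by $M$ and $\E_K$ refers to uniform points in $K$. This fails if $\as(K)=0$ and $M>1/|K|$, simply because $f$ can be uniform on a smooth body inside $K$. Theorem \ref{ThmAffine} gives a positive version, for all faces: For each fixed $f\leq M$ whose support has convex hull $K$,
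$$\E_f[T_n]\leq C(M|K|)^\gamma\,\E_K[R_n]+o(n^\gamma).$$
\end{remark}

\section{The case of perturbed point sets}\label{Sec:Smooth}

Let $X_i=x_i+\sigma Y_i$, where $\sigma>0$, the $x_i\in B_d$ are deterministic and the $Y_i$ are i.i.d. The smoothed complexity $\mathcal S(n,\sigma)$ is the supremum of $\E[T_n]$ over $x_1,\ldots,x_n$. The function $g_{-1}$ is well suited to this problem, because it only involves one-dimensional marginals.

\begin{theorem}\label{ThmGauss}
Let the $Y_i$ be standard Gaussian, and let
$$\Gamma=\left(\ln n+\frac{\sqrt{\ln n}}\sigma\right)^{\frac{d-1}2}.$$
For all $\varepsilon\in(0,1)$, there is $c_\varepsilon>0$, depending on $d$ and $\varepsilon$ only, such that
$$c_\varepsilon\min(\Gamma,n^{1-\varepsilon})\leq\mathcal S(n,\sigma)\leq C\,\Gamma,\quad\forall\sigma>0.$$
In particular, for each $\theta<2/(d-1)$, $\mathcal S(n,\sigma)$ is of order $\Gamma$, uniformly in $\sigma\geq n^{-\theta}$.
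\end{theorem}

\begin{proof}
We start with a general bound. Assume that, for some $A>0$,
\begin{equation}\label{Hazard}
a_u(t)\leq A(1+\bar\mu_u(t)),\quad\forall u,t.
\end{equation}
Then $g_{-1}\leq A^{d-1}\int_0^\infty(1+s)^{d-1}e^{-s}\diff s$. By Lemma \ref{LemPoisson} and \eqref{Directional}, the facets $F$ of $\hat K_n$ satisfy $\E\sum_F|F|^{-1}\leq CA^{d-1}$. Also, $\sum_F|F|\leq C\max_i\|X_i\|^{d-1}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Master}
\E[T_n]\leq C\left(A^{d-1}\,\E\max_i\|X_i\|^{d-1}\right)^{1/2}.
\end{equation}
Let $\varphi$ and $\bar\Phi$ be the standard normal density and tail function, and let $L=\sqrt{2\ln n}$. The Mills ratio bound gives $\varphi(z)\leq(1+L)\bar\Phi(z)$ for $z\leq L$, while $\varphi(z)\leq1/n$ for $z>L$. Summing over the values $z=(t-\langle u,x_i\rangle)/\sigma$, we obtain \eqref{Hazard} with $A=(1+L)/\sigma$. Since $\E\max_i\|X_i\|^{d-1}\leq C(1+\sigma L)^{d-1}$, the upper bound follows.

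For the lower bound, we may assume that $n$ is large in terms of $\varepsilon$. Taking all $x_i=0$ gives $\mathcal S(n,\sigma)\geq c(\ln n)^{(d-1)/2}$, which is the order of the expected number of facets of a Gaussian polytope \cite{Raynaud70}. Now draw the $x_i$ independently and uniformly on $\Sph^{d-1}$. Some deterministic choice does at least as well as this random one. The $X_i$ are then i.i.d. and rotation invariant. Define $t$ and $z$ by
$$\PP[\langle u,X_1\rangle>t]=1/n\quad(u\in\Sph^{d-1}),\qquad\PP[\|X_1\|>t]=\bar\Phi(z).$$
Conditionally on $X_i$, if $\|X_i\|>t$, then $X_i$ is a vertex with probability at least $(1-1/n)^{n-1}\geq1/e$. Hence $\E[T_n]\geq n\bar\Phi(z)/e$, and we are done if $\bar\Phi(z)\geq n^{-\varepsilon}$.

Otherwise, $z\geq\sqrt{\varepsilon\ln n}$, and $t\geq1$ because $\PP[\|X_1\|>1]\geq1/2$. The variable $\|X_1\|$ has the law of $\|u+\sigma Y_1\|$, which is a $\sigma$-Lipschitz function of $Y_1$. By the Gaussian isoperimetric inequality,
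$$\PP[\|X_1\|>t+s]\leq\bar\Phi(z+s/\sigma)\leq e^{-zs/\sigma}\bar\Phi(z),\quad\forall s\geq0.$$
Given $\|X_1\|=t+s$, the event $\langle u,X_1\rangle>t$ defines a spherical cap of relative height at most $s$, so its probability is at most $Cs^{(d-1)/2}$. Therefore,
$$\frac1n\leq C\,\E\left[(\|X_1\|-t)_+^{\frac{d-1}2}\right]\leq C\,\bar\Phi(z)\left(\frac\sigma z\right)^{\frac{d-1}2}.$$
This yields $\E[T_n]\geq c(\sqrt{\varepsilon\ln n}/\sigma)^{(d-1)/2}$, as required.
\end{proof}

\begin{theorem}\label{ThmBall}
If the $Y_i$ are uniform in $B_d$, then
$$c\,n^{\frac{d-1}{d+1}}\leq\mathcal S(n,\sigma)\leq Cn^{\frac{d-1}{d+1}}(1+1/\sigma)^{\frac{d-1}2},\quad\forall\sigma>0.$$
\end{theorem}

\begin{proof}
For the lower bound, take all $x_i=0$. On $[-1,1]$, the density $p$ and the tail function $\bar P$ of $\langle u,Y_1\rangle$ satisfy $p(z)\leq C(1-z)^{(d-1)/2}$ and $\bar P(z)\geq c(1-z)^{(d+1)/2}$. Hence $p\leq C\bar P^\gamma$ on $\R$. By concavity, $a_u\leq C\sigma^{-1}n^{1-\gamma}\bar\mu_u^\gamma$. So \eqref{Hazard} holds with $A=Cn^{2/(d+1)}/\sigma$, and \eqref{Master} gives the result.
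\end{proof}

\begin{remark}
We have not determined the order of $\mathcal S(n,\sigma)$ for Gaussian noise with $\sigma\leq n^{-2/(d-1)+o(1)}$, nor for uniform noise with $\sigma\to0$. We also leave open the following question. Suppose that a projection of $\mu$ onto $\R^{d-k}$ is $O(n)$-bounded. Is $\E[T_n]$ at most of order $n^{(k+1)/2}$ for odd $k$, and $n^{k/2+(d-k-1)/(d-k+1)}$ for even $k$? The cases $k=0$ and $k=1$ are Theorems \ref{ThmMain} and \ref{ThmProj}, and the case $k=d-1$ follows from McMullen's theorem.
\end{remark}

\section{Appendix: Proof of the lemmas}

\paragraph{Proof of Lemma \ref{LemBox}:}

The set $Q_\delta(G)$ is a right prism with base volume $2^{k-1}\nabla(G)$ and height $2\delta/\nabla(G)$, where $\nabla(\emptyset)=1$. Given $F$, choose $v\in F$ such that $G=F\setminus\{v\}$ maximizes $\nabla(G)$. Write the projection of $v$ onto $\lin G$ as $\sum_{y\in G}t_yy$. Orthogonal projections do not increase volumes, so
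$$|t_y|\nabla(G)\leq\nabla(F\setminus\{y\})\leq\nabla(G),\quad\forall y\in G.$$
Hence $v\in Q_\delta(G)$. It follows that the integral of $\prod_i\rho(v_i)$ over $\{|\det|\leq\delta\}$ is at most $ka^{k-1}2^k\delta L$. For $\delta=a/(k2^{k+1}L)$, this is $a^k/2$. The left hand side of \eqref{DetLower} is thus at least $\delta^2a^k/2$. \hfill$\square$

\paragraph{Proof of Lemma \ref{LemPoisson}:}

Let $\nu_i$ be the law of the $i$-th point. For every set $I$ of $k$ indices and every measurable $A$,
$$\prod_{j\notin I}(1-\nu_j(A))\leq\exp\Big(-\sum_{j\notin I}\nu_j(A)\Big)\leq e^{k-\nu(A)}.$$
The sum of the measures $\nu_{i_1}\otimes\cdots\otimes\nu_{i_k}$ over the tuples of distinct indices is at most $\nu^k$. Hence $\E[S(\xi)]\leq\frac{e^k}{k!}\int g(Z)e^{-\nu(A(Z))}\diff\nu^k(Z)$, which equals $e^k\,\E[S(\eta)]$ by the Mecke formula. \hfill$\square$

\paragraph{Proof of Lemma \ref{LemMoments}:}

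All the sets below are almost surely in general position. For a finite set $Z$, consider all $q$-tuples $(F_1,u_1),\ldots,(F_q,u_q)$ of facets of $Z$ such that $F_1\cup\cdots\cup F_q=Z$. Let $\mathcal A(Z)$ be the list, with multiplicities, of the corresponding sets $\bigcup_l\{\langle u_l,\cdot\rangle>0\}$. This list is empty if $\#Z>qm$, and
$$N(\xi)^q=\sum_{Z\subseteq\xi}\ \sum_{A\in\mathcal A(Z)}\one\{(\xi\setminus Z)\cap A=\emptyset\}.$$
Let $\eta$ be a Poisson process with intensity $\nu$. Lemma \ref{LemPoisson}, applied term by term, gives $\E[N(\xi)^q]\leq e^{qm}\,\E[N(\eta)^q]$. By the Mecke formula and the independence of $\eta\cap A$ and $\eta\setminus A$,
$$\E[N(\eta)^{q+1}]=\sum_{k\leq qm}\frac1{k!}\int\sum_{A\in\mathcal A(Z)}e^{-\nu(A)}\,\E\big[N(Z\cup(\eta\setminus A))\big]\diff\nu^k(Z).$$
Without the last factor, the right hand side equals $\E[N(\eta)^q]$.

To bound that factor, sort the facets $(F,u)$ of $Z\cup(\eta\setminus A)$ according to $J=F\cap Z$. For a fixed $J$ with $j\leq m-3$ elements, they map injectively to facets of the image of $\eta\setminus A$ in $\R^m/\lin J$. Their expected number is thus at most $b_j$. There are at most $2(\#Z)^{m-2}$ facets with $\#J\geq m-2$, because a ridge lies in at most two facets. Hence,
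$$\E[N(\eta)^{q+1}]\leq\E[N(\eta)^q]\sum_{j=0}^{m-2}(qm)^jb_j.$$
Since $\E[N(\eta)]\leq b_0$, the lemma follows by induction on $q$. \hfill$\square$

\paragraph{Proof of Lemma \ref{LemLimit}:}

In this proof, $c$ and $C$ may also depend on $K$, $f$ and $u$. Fix a direction $u$ at which $h_K$ has a second order expansion. Move $x_K(u)$ to the origin, and give the point $y-su$, $y\in u^\perp$, the coordinates $(y,s)$. We call $s$ the depth. For $p\in u^\perp$,
$$h_K(u+p)=\tfrac12\langle Ap,p\rangle+o(\|p\|^2),$$
where $A$ is positive semidefinite and $\det A=D_K(u)$. The Legendre transform of $p\mapsto h_K(u+p)$ is the function $\phi(y)=\inf\{s:(y,s)\in K\}$.

Assume first that $\det A=0$. Let $\alpha(s)$ be the area of the section of $K$ at depth $s$, and let $V(s)=\int_0^s\alpha$. If $A'-A$ is positive definite, then $\phi(y)\geq\frac12\langle A'^{-1}y,y\rangle$ near $0$. The sections shrink to the origin as $s\to0$, and $\det A'$ can be arbitrarily small. So for each $\varepsilon>0$, there is $s_0>0$ such that $\alpha(s)\leq\varepsilon s^{(d-1)/2}$ for $s\leq s_0$. By convexity, $s\alpha(s)\leq d\,V(s)$. Hence $\alpha^d\leq C\varepsilon^{2d/(d+1)}V^{d\gamma}$ on $[0,s_0]$. Since $f$ is bounded away from zero on $K$ and $V'=\alpha$,
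$$G_n(u)\leq Cn^d\int_0^\infty e^{-cnV(s)}\alpha(s)^{d+1}\diff s\leq C\varepsilon^{\frac{2d}{d+1}}n^{d-1-d\gamma}+Cn^de^{-cnV(s_0)}.$$
As $d-1-d\gamma=\gamma$, we get $n^{-\gamma}G_n(u)\to0$.

Assume now that $\det A>0$. Then $\phi(y)=\frac12\langle A^{-1}y,y\rangle+o(\|y\|^2)$, and $K$ coincides with the epigraph of $\phi$ near the origin. Define
$$L_n(y,s)=\left(\lambda(2A)^{-1/2}y,\lambda^2s\right),\quad\mbox{where }\lambda^{d+1}=nf(0)\det(2A)^{1/2}.$$
The bodies $L_nK$ converge locally to $\Pi=\{s\geq\|y\|^2\}$. The mean measure of the points $L_nX_i$ has density $f(L_n^{-1}x)/f(0)$, which lies between $c$ and $C$ on $L_nK$ and tends to $1$ in the interior of $\Pi$. Let $\tilde G_n$ be the integral $G_n(u)$ computed for these points. A change of variables gives
$$G_n(u)=\lambda^{d-1}\det(2A)^{1/2}\,\tilde G_n=(nf(0))^\gamma\det(2A)^{\frac d{d+1}}\,\tilde G_n.$$
It remains to show that $\tilde G_n$ has a positive finite limit that depends on $d$ and $k$ only.

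Fix affinely independent points $x_1,\ldots,x_d$ at depth $s$ in the interior of $\Pi$. The other $n-d$ points, conditioned to have depth at least $s$, converge in total variation on bounded sets to a unit rate Poisson process in the part of $\Pi$ of depth at least $s$. Almost surely, the convex hull of this process and of $x_1,\ldots,x_d$ has a locally finite boundary made of simplices, whose hyperplanes cut bounded caps from $\Pi$. (Up to finitely many points, this is the paraboloid hull process of \cite{CSY13}.) The weight of $\conv x$ is determined by the finitely many facets that meet it. These facets are certified by the emptiness of their caps. By convexity, the same hyperplanes cut uniformly bounded caps from $L_nK$, for large $n$. Hence, the expected weight of $\conv x$ converges to its expected weight $\omega(x)>0$ in the limiting hull.

Finally, for large $n$, convexity shows that the section of $L_nK$ at depth $s$ lies in $\{\|y\|\leq C(1+s)\}$. If this section is nonempty and $s\geq1$, it cuts off a volume at least $cs$. So the integrand of $\tilde G_n$ is at most $C(1+s)^{d-1}e^{-cs}$, and it vanishes unless all $d$ points satisfy $\|y\|\leq C(1+s)$. By dominated convergence,
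$$\tilde G_n\longrightarrow\frac1d\int_0^\infty\exp\Big(-\int_0^s|\Pi_r|\diff r\Big)\int_{\Pi_s^d}\omega(x)\Delta(x)\diff x\diff s,$$
where $\Pi_s$ is the section of $\Pi$ at depth $s$. \hfill$\square$

\end{document}
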